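\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Nzero}{\mathbb Z_{\ge0}}
\newcommand{\BG}{\operatorname{BG}}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\A}{\mathcal A}

\title[A short proof of sharp positivity for the five-core crank]
{A short proof of sharp Euler-factor positivity for the five-core crank
with fixed BG-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A17, 11P83; Secondary 05A19}
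\keywords{Integer partitions, five-core crank, BG-rank, cyclotomic
positivity, theta series}

\begin{document}
\raggedbottom
\begin{abstract}
We give a short proof of Xiong's sharp nine-factor positivity theorem,
which contains the fixed-BG-rank part of Stanton's problem OPAC--005.

Let $\Psi(u,z,q)$ be the generating function in which a partition of
$5n+4$ has weight $q^{n+1}$, with $u$ marking the BG-rank and $z$ the
integer five-core crank. The theorem states that
$(q^2;q^2)_\infty^M\Psi/(1+z+z^2+z^3+z^4)$ has nonnegative coefficients
for $0\le M\le9$ and for no larger integer $M$.

We start from Xiong's paired lattice expansion and compare its terms
with a single theta product. Each term that can be negative is then
compensated by one other term. The comparison is uniform in the BG-rank
and rests on Gauss's product for the triangular-number series. It
replaces the quartic theta identities, coefficient allocations and
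rational certificates of the original proof.
\end{abstract}
\maketitle

\section{Introduction}

Problem OPAC--005 of Stanton~\cite{Stanton} concerns the polynomial that
counts partitions of $5n+4$ by their five-core crank. The question is
whether its quotient by $1+z+z^2+z^3+z^4$ has nonnegative coefficients,
and whether this persists when the BG-rank is prescribed.
Xiong~\cite{Xiong} answered the refined question affirmatively and
strengthened the answer to a sharp theorem on the removal of Euler
factors. This paper gives a short proof of the sharp theorem.

The cell in row $i$ and column $k$ of a partition $\lambda$ has
\emph{content} $k-i$. Let $R_r(\lambda)$ be the number of cells with
content $r$ modulo five. The \emph{BG-rank}~\cite{BG06} and the
\emph{integer five-core crank} are
\[
 \BG(\lambda)=\sum_{(i,k)\in\lambda}(-1)^{k-i},\qquad
 \cc(\lambda)=1+2\bigl(R_0(\lambda)-R_4(\lambda)\bigr)
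               +R_1(\lambda)-R_3(\lambda).
\]
For $n\ge0$, $j\in\Z$ and $s\ge1$, put
\[
 K_{n,j}(z)=\sum_{\substack{\lambda\vdash5n+4\\ \BG(\lambda)=j}}
      z^{\cc(\lambda)},\qquad [s]_z=1+z+\cdots+z^{s-1}.
\]

\begin{theorem}[OPAC--005 with fixed BG-rank; Xiong]\label{thm:main}
For all $n\ge0$ and $j\in\Z$, the quotient $K_{n,j}(z)/[5]_z$ lies in
$\Nzero[z,z^{-1}]$.
\end{theorem}

The stronger statement involves the series
\[
 \Psi=\sum_{n\ge0}\sum_{j\in\Z}q^{n+1}u^jK_{n,j}(z),\qquad
 D=\prod_{d\ge1}(1-q^{2d}),\qquad \Omega=D^{10}\Psi.
\]

\begin{theorem}[Sharp Euler-factor positivity; Xiong]\label{thm:nine}
Let $M\ge0$ be an integer. Then
\[
 \frac{D^M\Psi}{[5]_z}\in\Nzero[u,u^{-1},z,z^{-1}][[q]]
 \quad\Longleftrightarrow\quad M\le9.
\]
\end{theorem}

These are Theorems~1.1 and~1.2 of~\cite{Xiong}; the first is the case
$M=0$ of the second. The termwise nonnegative expansion for $M=8$,
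which is Theorem~1.3 there, is obtained along the way in
Theorem~\ref{thm:expansion}.

\subsection{Proof strategy}

As in~\cite{Xiong}, we write $D^9\Psi/[5]_z$ as a sum over lattice
vectors $b$, with a kernel $F_b(u,q)$ attached to each vector. The
kernels are nonnegative outside two exceptional families.

We do not locate the negative coefficients of the exceptional kernels.
Instead, we bound these kernels below by $-\frac12q\Theta_2$ and
$-q^2\Theta_2$, respectively, where $\Theta_2$ is a fixed product of
five theta series. Two of the nonexceptional kernels are bounded below
by $q^e\Theta_2$ for every even $e\ge0$ and by $\frac12q^e\Theta_2$ for
every even $e\ge4$, respectively. It remains to give each exceptional
vector its own partner of one of these two kinds, with the same crank
exponent and small enough degree. Five translations do this.

\subsection{Attribution and related work}

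The five-core crank and the core coordinates go back to Garvan, Kim, and
Stanton~\cite{GKS}. Berkovich and Garvan~\cite[Theorem~4.1]{BG08} used a
rotation of these coordinates to prove equidistribution modulo five at
fixed BG-rank, which is the divisibility of $K_{n,j}$ by $[5]_z$; see
also~\cite{FMR}. As reported in~\cite{Xiong}, positivity without the
BG-rank restriction is credited in~\cite{Stanton} to Bringmann, Ono, and
Rolen. Stanton's conjectures for the Andrews--Garvan crank and Dyson's
rank were treated by unimodality in~\cite{BGRT,BMR}.

Our framework is Xiong's. We take from~\cite{Xiong} the paired
expansion, the theta identities of Section~\ref{sec:kernel} (in a
different form), the nonnegativity of the nonexceptional kernels, the
idea of compensating by translated vectors, the first three of our five
translations, and the coefficient that proves sharpness. Everything we
use from that paper is proved again here.

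The new ingredients are the comparisons with $\Theta_2$ and the last two
translations. They replace the main part of the original argument: three
local inequalities, whose proofs occupy Sections~7--10 and Appendix~A
of~\cite{Xiong}. One of these inequalities becomes immediate, and the
other two are not needed (Remark~\ref{rem:comparison}). The only results
we quote are the core--quotient formula~\eqref{eq:GKS} and Gauss's
identity~\eqref{eq:gauss}.

\subsection{Organization and notation}

Sections~\ref{sec:coordinates}--\ref{sec:pairing} derive the paired
expansion and Theorem~\ref{thm:main}. Section~\ref{sec:one-factor}
contains the kernel estimates, and Section~\ref{sec:threshold} proves
Theorem~\ref{thm:nine}.

Series lie in $\mathbb Q[u^{\pm1/2},z^{\pm1}][[q]]$, and $F\ge G$ means
that $F-G$ has nonnegative coefficients. Such an inequality may be
multiplied by any nonnegative series. Throughout, $x=q^2$, so that
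$D=\prod_{d\ge1}(1-x^d)$.

\section{Core coordinates and the lattice series}\label{sec:coordinates}

Let $\A$ be the set of $a=(a_0,\ldots,a_4)\in\Z^5$ with coordinate sum
$1$. Reading subscripts modulo five, put
\[
 Q(a)=\frac12\sum_{i=0}^4(a_i-a_{i+1})^2,\qquad L(a)=\sum_{i=0}^4ia_i.
\]
We call the five differences $\epsilon_i=a_i-a_{i+1}$ the \emph{edges}
of $a$. They sum to zero, so the number $k(a)$ of odd edges is $0$, $2$
or $4$. Since $5a_4-1=\epsilon_0-\epsilon_2-2\epsilon_3+2\epsilon_4$,
the Cauchy--Schwarz inequality and cyclic symmetry give
\begin{equation}\label{eq:bound}
 (5a_i-1)^2\le20\,Q(a)\qquad(a\in\A,\ 0\le i\le4).
\end{equation}
Hence each sum over $\A$ below has finitely many terms in any given
$q$-degree and may be regrouped freely. Define
\[
 X=\sum_{m\in2\Z}u^{m/2}q^{m(m-1)/2},\qquad
 Y=\sum_{m\in2\Z+1}u^{m/2}q^{m(m-1)/2},\qquad
 \Theta_k=u^{-1}X^{5-k}Y^k.
\]
For $k=0,2,4$ we have $\Theta_k\in\Nzero[u,u^{-1}][[q]]$.

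\begin{proposition}\label{prop:lattice}
One has $\Omega=\sum_{a\in\A}z^{L(a)}q^{Q(a)}\Theta_{k(a)}$.
\end{proposition}

\begin{proof}
Let $N_r$ count the cells of $\lambda$ with content $r$ modulo ten, and
put $\gamma_r(\lambda)=N_r-N_{r+1}$ for $0\le r\le9$, where
$N_{10}=N_0$. The core--quotient bijections of~\cite{GKS}, recalled
in~\cite[Section~2]{BG08}, state that for each $\gamma\in\Z^{10}$ with
sum zero,
\begin{equation}\label{eq:GKS}
 \sum_{\lambda:\,\gamma(\lambda)=\gamma}y^{|\lambda|}
 =\frac{y^{\kappa}}{\prod_{d\ge1}(1-y^{10d})^{10}},\qquad
 \kappa=\sum_{r=0}^9(5\gamma_r^2+r\gamma_r).
\end{equation}
For $0\le r\le4$, set
\[
 c_r=\gamma_r+\gamma_{r+5},\qquad
 m_r=\begin{cases}\gamma_r-\gamma_{r+5},&r\text{ even},\\
                  1-\gamma_r+\gamma_{r+5},&r\text{ odd}.\end{cases}
\]
This identifies the vectors $\gamma$ with the pairs $c,m\in\Z^5$ such
that $\sum c_r=0$ and $m_r\equiv c_r+r\pmod2$. From $c_r=R_r-R_{r+1}$
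and $2\BG=\sum_{r=0}^9(-1)^r\gamma_r$ we obtain
\[
 \cc=1+c_1+c_2-2c_4,\qquad \BG=\frac12\sum m_r-1,
\]
and substitution in~\eqref{eq:GKS} gives
\[
 \kappa=\frac52\sum c_r^2+\sum rc_r+5\sum\frac{m_r(m_r-1)}2.
\]
As $\sum c_r^2$ is even, $|\lambda|\equiv\sum rc_r\pmod5$.

Now make the substitution of~\cite[(4.10)--(4.14)]{BG08},
\[
 c=(a_0+a_4,\ -a_0+a_1+a_4,\ -a_1+a_2,\ -a_2+a_3-a_4,\ -a_3-a_4).
\]
Given $c$, each integer $a_4$ extends to a unique solution $a\in\Z^5$,
and $\sum rc_r=-\sum a_i-5a_4$. The substitution is therefore a
bijection from $\A$ onto the vectors $c$ with $\sum rc_r\equiv4\pmod5$.
For $a\in\A$, expansion gives $\sum c_r^2=2Q(a)+2a_4$, whence
\[
 \frac{\kappa+1}5=Q(a)+\sum\frac{m_r(m_r-1)}2,\qquad
 \cc=1-a_0+a_2+2a_3+3a_4=L(a).
\]
The parity condition becomes
$m\equiv(\epsilon_4,\epsilon_2,\epsilon_1,\epsilon_0,\epsilon_3)\pmod2$,
so summing over $m$ produces $\Theta_{k(a)}$. With $q=y^5$, the
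denominator in~\eqref{eq:GKS} is $D^{10}$.
\end{proof}

\section{Two theta identities}\label{sec:kernel}

From now on, $(V,W)$ denotes either $(X^2,Y^2)$ or $(Y^2,X^2)$.

\begin{lemma}\label{lem:square}
There are series $V_d\ge0$, indexed by $d\ge0$, such that
\begin{equation}\label{eq:square}
 V-qW=\sum_{d\ge0}V_d\,(1-x^{d+1})^2
\end{equation}
and
\begin{equation}\label{eq:slices}
 V=V_0+2\sum_{d\ge1}V_d,\qquad V_2=x^2V_0,\qquad W\ge2qV_0.
\end{equation}
\end{lemma}

\begin{proof}
Write the two summation indices of $X^2$ or $Y^2$ as $h+d$ and $h-d$.
Their joint weight is $u^hq^{h^2-h+d^2}$, and $h+d$ is even for $X^2$
and odd for $Y^2$. Summing over $h$ first, we find series $U_d\ge0$,
depending only on the parity of $d$, with
\[
 V=\sum_{d\in\Z}q^{d^2}U_d=\sum_{d\in\Z}q^{(d+2)^2}U_d,\qquad
 W=\sum_{d\in\Z}q^{(d+1)^2}U_d.
\]
Then $V_d=q^{d^2}U_d$ satisfies~\eqref{eq:slices}, and
\[
 2(V-qW)=\sum_{d\in\Z}U_d\bigl(q^{d^2}-2q^{(d+1)^2+1}+q^{(d+2)^2}\bigr).
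\]
The summand is invariant under $d\mapsto-2-d$, vanishes at $d=-1$, and
equals $V_d(1-x^{d+1})^2$ for $d\ge0$. This proves~\eqref{eq:square}.
\end{proof}

For the mixed product $XY$ we use Gauss's
identity~\cite[Corollary~2.10]{Andrews},
\begin{equation}\label{eq:gauss}
 \psi:=\sum_{n\ge0}x^{n(n+1)/2}=\prod_{d\ge1}\frac{1-x^{2d}}{1-x^{2d-1}}.
\end{equation}

\begin{lemma}\label{lem:mixed}
With $P=\sum_{h\in\Z}u^{h+1/2}q^{h^2}$, one has
\begin{equation}\label{eq:mixed}
 \frac{XY}D=\frac{P}{(1-x)^2(1-x^3)^2(1-x^5)^2\cdots}
 \qquad\text{and}\qquad XY\le\frac P{1-x}.
\end{equation}
\end{lemma}

\begin{proof}
A pair of one even and one odd integer is determined by its sum $2h+1$
and its absolute difference $2n+1$, where $h\in\Z$ and $n\ge0$ are
arbitrary. Its weight in $XY$ is $u^{h+1/2}q^{h^2+n(n+1)}$. Thus
$XY=\psi P$, and the equality follows from~\eqref{eq:gauss}. The
inequality holds because every coefficient of $\psi$ is $0$ or $1$.
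\end{proof}

\section{The paired lattice expansion}\label{sec:pairing}

For $a,\delta\in\Z^5$, expansion of the quadratic form gives
\begin{equation}\label{eq:translate}
 Q(a+\delta)-Q(a)=Q(\delta)+\sum_{i=0}^4a_i\delta_i^*,\qquad
 \delta_i^*=2\delta_i-\delta_{i-1}-\delta_{i+1}.
\end{equation}
Put
\[
 Z(a)=a_0+2a_1+3a_2+4a_3,\qquad Ta=a+a_4\tau,\qquad \tau=(0,1,1,0,-2).
\]
The map $T$ is an involution of $\A$ that negates $a_4$. Since
$Q(\tau)=Z(\tau)=5$ and $\tau^*=(1,1,1,1,-4)$, it satisfies
\begin{equation}\label{eq:T}
 Q(Ta)=Q(a)+a_4,\qquad Z(Ta)=Z(a)+5a_4.
\end{equation}
Let $\A_+=\{b\in\A:b_4>0\}$. The \emph{kernel} of $b\in\A_+$ is
\[
 F_b=\frac{\Theta_{k(b)}-q^{b_4}\Theta_{k(Tb)}}D\in\Z[u,u^{-1}][[q]].
\]

If $s=b_4$ is even, then $Tb\equiv b\pmod2$, and so
\begin{equation}\label{eq:even}
 F_b=\Theta_{k(b)}\frac{1-x^{s/2}}D\ge0.
\end{equation}
If $s$ is odd, then $T$ changes the parities of $\epsilon_0$ and
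$\epsilon_2$ and of no other edge. These two edges have equal parity,
because $\epsilon_0+\epsilon_2\equiv1-s\pmod2$. Among the other three
edges, therefore, either none or two are odd. Hence, for one of the two
choices of $(V,W)$,
\begin{equation}\label{eq:odd}
 F_b=u^{-1}C\,\frac{V-q^sW}D,\qquad
 C=\begin{cases}
 X^3,&\epsilon_1,\epsilon_3,\epsilon_4\text{ all even},\\
 XY^2,&\text{otherwise}.\end{cases}
\end{equation}

\begin{theorem}\label{thm:expansion}
The series $\Omega$ is divisible by $[5]_z$ in
$\Z[u^{\pm1},z^{\pm1}][[q]]$, and
\begin{equation}\label{eq:expansion}
 \frac{D^9\Psi}{[5]_z}=\frac{\Omega}{[5]_zD}
 =\sum_{b\in\A_+}z^{Z(b)}[b_4]_{z^5}\,q^{Q(b)}F_b.
\end{equation}
Moreover, $F_b/D\ge0$ for every $b\in\A_+$.
\end{theorem}

\begin{proof}
Write $\omega(a)=q^{Q(a)}\Theta_{k(a)}$. This weight is unchanged by
rotating the coordinates, and
$L(a_4,a_0,a_1,a_2,a_3)=Z(a)=L(a)+1-5a_4$. By
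Proposition~\ref{prop:lattice},
\[
 (1-z)\Omega=\sum_{a\in\A}\omega(a)z^{Z(a)}(1-z^{5a_4})
 =\sum_{b\in\A_+}z^{Z(b)}(1-z^{5b_4})\bigl(\omega(b)-\omega(Tb)\bigr).
\]
In the second step the terms with $a_4=0$ vanish, and the others are
paired using~\eqref{eq:T}. Division by $(1-z^5)D$ gives the
divisibility and~\eqref{eq:expansion}.

For even $b_4$, the last assertion follows from~\eqref{eq:even}. For
$b_4=2t+1$, write
\begin{equation}\label{eq:split}
 V-q^{2t+1}W=(V-qW)+qW(1-x^t).
\end{equation}
By~\eqref{eq:square}, the right side is nonnegative after division by
$D^2$. Now apply~\eqref{eq:odd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Divide~\eqref{eq:expansion} by $D^9$. Every term becomes nonnegative,
and the coefficient of $q^{n+1}u^j$ on the left is $K_{n,j}(z)/[5]_z$.
\end{proof}

\section{The one-factor estimates}\label{sec:one-factor}

\subsection{Bounds for the theta kernel}

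\begin{proposition}\label{prop:bounds}
For either choice of $(V,W)$,
\begin{align}
 \frac{V-qW}D&\ge-q^2V\quad\text{and}\quad
 \frac{V-qW}D\ge-\tfrac12qW,\label{eq:loss}\\
 XY\,\frac{1-x}D&\ge x^iXY\qquad(i\ge0),\label{eq:gain-even}\\
 XY\,\frac{V-qW}D&\ge\tfrac12x^iXYV\qquad(i\ge2).\label{eq:gain-odd}
\end{align}
\end{proposition}

\begin{proof}
For $d\ge1$,
\[
 \frac{(1-x^{d+1})^2}D
 =[d+1]_x\prod_{\substack{r\ge2\\ r\ne d+1}}\frac1{1-x^r}\ge0.
\]
The coefficient of $x^n$ in $(1-x)^2/D$ is $g(n)-g(n-1)$, where $g(n)$
counts partitions of $n$ without a part $1$. It equals $1$ for $n=0$ and
$-1$ for $n=1$. For $n\ge2$ it is nonnegative, as one sees by adding $1$
to a largest part. Thus $(1-x)^2/D\ge-x$, and~\eqref{eq:square} gives
$(V-qW)/D\ge-xV_0$. Since $V_0\le V$ and $2qV_0\le W$, this
proves~\eqref{eq:loss}.

By Lemma~\ref{lem:mixed},
\[
 XY\,\frac{1-x}D\ge\frac P{1-x}\ge\frac{x^iP}{1-x}\ge x^iXY,
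\]
which is~\eqref{eq:gain-even}.

For~\eqref{eq:gain-odd}, multiply~\eqref{eq:square} by the equality
in~\eqref{eq:mixed}. The denominator $(1-x)^2$ makes every summand
nonnegative. Omitting the term $d=0$ and the factors from
$(1-x^5)^{-2}$ onwards, we get
\[
 XY\,\frac{V-qW}D\ge P\sum_{d\ge1}V_d\,\frac{[d+1]_x^2}{(1-x^3)^2}.
\]
Each fraction on the right is at least $1/(1-x)$, because
$[d+1]_x^2\ge[3]_x$ for $d\ge1$. For $d=2$ the fraction equals
$1/(1-x)^2$, which is at least $(1+x^2)/(1-x)$; moreover
$(1+x^2)V_2=x^2(V_0+V_2)$ by~\eqref{eq:slices}. Therefore, for $i\ge2$,
\[
 XY\,\frac{V-qW}D\ge\frac{x^2P}{1-x}\sum_{d\ge0}V_d
 \ge\frac{x^iP}{1-x}\cdot\frac V2\ge\tfrac12x^iXYV.\qedhere
\]
\end{proof}

\subsection{The exceptional lattice terms}

The \emph{pattern} of $b$ is the word formed by the residues of
$b_0,\ldots,b_4$ modulo two. Call $b\in\A_+$ \emph{exceptional} if
$b_4=1$ and its pattern is $11111$ or $10011$.

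\begin{corollary}\label{cor:kernels}
If $b\in\A_+$ is not exceptional, then $F_b\ge0$. In addition:
\begin{enumerate}
\item[(a)] if $b_4=1$ and $b$ has pattern $11111$, then
 $F_b\ge-\frac12q\Theta_2$;
\item[(b)] if $b_4=1$ and $b$ has pattern $10011$, then
 $F_b\ge-q^2\Theta_2$;
\item[(c)] if $b_4=2$ and $k(b)=2$, then $F_b\ge q^e\Theta_2$ for every
 even $e\ge0$;
\item[(d)] if $b_4=1$ and $b$ has pattern $00001$, then
 $F_b\ge\frac12q^e\Theta_2$ for every even $e\ge4$.
\end{enumerate}
\end{corollary}

\begin{proof}
For even $b_4$, nonnegativity is~\eqref{eq:even}. If $b_4=2t+1\ge3$,
then $(1-x^t)/D\ge1$, so~\eqref{eq:split} and~\eqref{eq:loss} give
\[
 \frac{V-q^{2t+1}W}D\ge-\tfrac12qW+qW\ge0.
\]
If $b_4=1$ and $C=XY^2$ in~\eqref{eq:odd}, then $F_b\ge0$
by~\eqref{eq:gain-odd}. If $b_4=1$ and $C=X^3$, then $b_0,b_3$ are odd
and $b_1\equiv b_2\pmod2$, so $b$ is exceptional.

The kernels in (a)--(d) are, in order,
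\[
 \frac{X^3(X^2-qY^2)}{uD},\qquad \frac{X^3(Y^2-qX^2)}{uD},\qquad
 \frac{X^3Y^2(1-x)}{uD},\qquad \frac{XY^2(X^2-qY^2)}{uD}.
\]
Recall that $\Theta_2=u^{-1}X^3Y^2$. Apply~\eqref{eq:loss} to the first
two, \eqref{eq:gain-even} to the third, and~\eqref{eq:gain-odd} to the
fourth.
\end{proof}

\section{The sharp threshold}\label{sec:threshold}

We use the five translations $b\mapsto b'=b+\delta$ listed below, in
which $b_4=1$ and $\Delta=Q(b')-Q(b)$. Every $\delta$ has coordinate sum
zero and $Q(\delta)=5$. The values of $\Delta$ follow
from~\eqref{eq:translate} and $b_0+b_1+b_2+b_3=0$, and do not depend on
the pattern of $b$.
\[
\begin{array}{c|c|c|r|c|c|c}
 \text{row}&\delta&\delta^*&Z(\delta)&\Delta&b'_4&\text{patterns}\\\hline
 1&(0,-2,0,1,1)&(1,-4,1,1,1)&0&6-5b_1&2&11111\to11100\\
 2&(1,0,-2,0,1)&(1,1,-4,1,1)&-5&6-5b_2&2&11111\to01110\\
 3&(-1,1,1,-1,0)&(-3,2,2,-3,2)&0&7+5(b_1+b_2)&1&11111\to00001\\
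 4&(-1,0,-1,1,1)&(-3,2,-3,2,2)&0&7-5(b_0+b_2)&2&10011\to00100\\
 5&(1,-1,0,-1,1)&(2,-3,2,-3,2)&-5&7+5(b_0+b_2)&2&10011\to01000
\end{array}
\]
In every row, the target pattern has $k(b')=2$, and
\begin{equation}\label{eq:same-z}
 z^{Z(b')}[b'_4]_{z^5}\ge z^{Z(b)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:nine}]
For each exceptional $b$ we choose a row such that
\begin{equation}\label{eq:goal}
 F_b+q^{\Delta}F_{b'}\ge0.
\end{equation}
Here $\Delta$ may be negative, in which case we compare Laurent series
in $q$.

\smallskip\noindent
\textbf{Case 1: $b$ has pattern $11111$.}
In rows 1--3 the number $\Delta$ is odd. If $b_1\ge1$, choose row~1; if
$b_1\le-1$ and $b_2\ge1$, choose row~2. Then $\Delta\le1$. If
$b_1,b_2\le-1$, choose row~3, where $\Delta\le-3$. Part (c) or (d) of
Corollary~\ref{cor:kernels}, with $e=1-\Delta$, gives
$q^\Delta F_{b'}\ge\frac12q\Theta_2$. Together with part (a), this
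proves~\eqref{eq:goal}.

\smallskip\noindent
\textbf{Case 2: $b$ has pattern $10011$.}
Now $b_0+b_2$ is odd. Choose row~4 if it is positive and row~5 if it is
negative. Then $\Delta=7-5|b_0+b_2|$ is even and at most $2$. Part (c),
with $e=2-\Delta$, gives $q^\Delta F_{b'}\ge q^2\Theta_2$. Together with
part (b), this proves~\eqref{eq:goal}.

\smallskip\noindent
\textbf{Summation.}
The pattern of $b'$ determines the row, so $b\mapsto b'$ is injective.
It also shows that $b'$ is not exceptional; in particular $F_{b'}\ge0$.
By~\eqref{eq:same-z} and~\eqref{eq:goal}, the terms
of~\eqref{eq:expansion} indexed by $b$ and $b'$ add up to at least
\[
 z^{Z(b)}q^{Q(b)}\bigl(F_b+q^\Delta F_{b'}\bigr)\ge0.
\]
Every term outside these disjoint pairs is nonexceptional, hence
nonnegative. Thus $D^9\Psi/[5]_z\ge0$, and its coefficients are integers
by Theorem~\ref{thm:expansion}.

Since $1/D\in\Nzero[[q]]$, positivity for one exponent $M$ implies
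positivity for all smaller ones. This settles $M\le9$, and
Proposition~\ref{prop:obstruction} below rules out every $M\ge10$.
\end{proof}

\begin{remark}\label{rem:comparison}
Parts (a) and (d) of Corollary~\ref{cor:kernels}, with $e=4$, give
\[
 \frac{\Theta_2-q\Theta_4}D+q^3\,\frac{\Theta_0-q\Theta_2}D
 \ge\tfrac12q^4\Theta_2-\tfrac12q^4\Theta_2=0,
\]
which is~\cite[Proposition~9.1]{Xiong}. Propositions~8.1 and~10.1 of
that paper serve to treat Case~2. For example, the vector
$b=(1,0,0,-1,1)$ is given two partners there, both with $\Delta=6$.
Row~4 supplies the partner $(0,0,-1,0,2)$ with $\Delta=2$, and at that
distance the crude bound (b) suffices.
\end{remark}

\subsection{The obstruction at ten factors}

\begin{proposition}\label{prop:obstruction}
The coefficient of $q^7u^0z^0$ in $\Omega/[5]_z=D^{10}\Psi/[5]_z$ is
$-4$.
\end{proposition}

\begin{proof}
Multiply~\eqref{eq:expansion} by $D$. Only vectors with $Q\le7$
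contribute, and their last coordinate is $1$ or $2$ by~\eqref{eq:bound}.

If $b_4=1$, we need $Z(b)=0$, that is, $b=(v,\,w-2v,\,v-2w,\,w,\,1)$
with $v,w\in\Z$. The integers $\sigma=v+w$ and $\nu=v-w$ have equal
parity, and
\[
 4Q(b)=4+\sigma(5\sigma-4)+35\nu^2.
\]
So $Q(b)\le7$ forces $\nu=0$ and $\sigma\in\{0,2\}$. This leaves
$(0,0,0,0,1)$ and $(1,-1,-1,1,1)$, with $Q=1$ and $Q=4$.

If the last coordinate is $2$, we need $Z=0$ or $Z=-5$. These vectors
are exactly the translates $b'$ of the vectors
$(v,\,w-2v,\,v-2w,\,w,\,1)$ by the displacements in rows 1 and~2, and
\[
 4Q(b')=28+\sigma(5\sigma+6)+5\nu(7\nu\pm6).
\]
The middle term is at least $-1$, and the last is at least $5$ unless
$\nu=0$. So $Q(b')\le7$ forces $\nu=0$ and then $\sigma=0$. This leaves
$(0,-2,0,1,2)$ and $(1,0,-2,0,2)$, both with $Q=7$ and $k=2$.
Consequently
\[
 [z^0]\frac{\Omega}{[5]_z}
 =q(\Theta_2-q\Theta_4)+q^4(\Theta_0-q\Theta_2)+2q^7\Theta_2+O(q^8).
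\]

The coefficient $[u^0q^N]\Theta_k$ counts the vectors $m\in\Z^5$ with
$\sum m_r=2$ and $\sum m_r^2=2N+2$ whose first $k$ entries are odd and
whose other entries are even. Up to permuting entries of equal parity,
the relevant ones are as follows.
\[
\begin{array}{c|c|c}
 (k,N)&m&\text{count}\\\hline
 (2,6)&(3,1,-2,0,0),\ (1,-1,2,2,-2)&12\\
 (4,5)&(3,1,-1,-1,0)&12\\
 (0,3)&\text{none}&0\\
 (2,2)&(1,-1,2,0,0)&6\\
 (2,0)&(1,1,0,0,0)&1
\end{array}
\]
The required coefficient is $12-12+0-6+2\cdot1=-4$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Andrews}
G.~E. Andrews, \emph{The Theory of Partitions}, Addison--Wesley,
Reading, MA, 1976.

\bibitem{BG06}
A.~Berkovich and F.~G. Garvan, \emph{On the Andrews--Stanley refinement
of Ramanujan's partition congruence modulo $5$ and generalizations},
Trans. Amer. Math. Soc. \textbf{358} (2006), 703--726.

\bibitem{BG08}
A.~Berkovich and F.~G. Garvan, \emph{The BG-rank of a partition and its
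applications}, Adv. in Appl. Math. \textbf{40} (2008), 377--400.

\bibitem{BGRT}
K.~Bringmann, K.~Gomez, L.~Rolen, and Z.~Tripp, \emph{Infinite families
of crank functions, Stanton-type conjectures, and unimodality},
arXiv:2108.12979.

\bibitem{BMR}
K.~Bringmann, S.~H. Man, and L.~Rolen, \emph{Unimodality of ranks and a
proof of Stanton's conjecture}, arXiv:2209.12239.

\bibitem{FMR}
A.~Folsom, J.~Males, and L.~Rolen, \emph{Equidistribution and partition
polynomials}, arXiv:2209.15114.

\bibitem{GKS}
F.~Garvan, D.~Kim, and D.~Stanton, \emph{Cranks and $t$-cores},
Invent. Math. \textbf{101} (1990), 1--17.

\bibitem{Stanton}
D.~Stanton, Problem OPAC--005, \emph{Open Problems in Algebraic
Combinatorics}, online problem collection.

\bibitem{Xiong}
H.~Xiong, \emph{Sharp Euler-factor positivity for the BG-rank-refined
five-core crank}, arXiv:2610.28186 (2026).

\end{thebibliography}
\end{document}
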